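\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Os}{{\Omega\setminus\overline B_a}}
\newcommand{\Oe}{{\Omega^\e}}
\newcommand{\Ot}{{\tilde\Omega^\e}}
\newcommand{\Sa}{{\partial B_a}}
\newcommand{\Bie}{B^i_{\e a}}
\newcommand{\dS}{\,d\mathcal H^2}
\newcommand{\er}{\vec e_r}
\newcommand{\id}{\mathbf{id}}
\newcommand{\bE}{\mathbf E}
\newcommand{\lfl}{\lambda_{f\!\ell}}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Aah}{\mathbb A_{\rm hom}}
\newcommand{\mthree}{\mathbb M^{3\times3}}
\newcommand{\msym}{\mathbb M^{3\times3}_{\rm sym}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
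\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathscr E}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sX}{\mathscr X}
\newcommand{\sZ}{\mathscr Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Liquid filled elastomers: short proofs]{Liquid Filled Elastomers: Short Proofs of Linearization and Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casado D\'iaz, Francfort, Lopez-Pamies and Mora have linearized the energy of an elastomer that contains a pressurized liquid drop with surface tension, and have homogenized the resulting model. We give short proofs of both theorems, correctors included. The first proof rests on an exact identity for the energy of the drop and needs no geometric rigidity. The second trades the interface for a fictitious stress inside the drop and needs no two-scale compactness.
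\end{abstract}

\maketitle

\section{Introduction}

Capillarity entered the continuum mechanics of solids in its modern form with the theory of material surfaces of Gurtin and Murdoch \cite{GM}. Its effects are most visible in soft materials, where a dispersion of small liquid drops can even stiffen the solid that hosts it \cite{Style}. Equations for such composites at finite strain were proposed in \cite{GLP}, and their small strain and homogenization limits were computed formally in \cite{GLP,GLLP}.

Both limits were justified by Casado D\'iaz, Francfort, Lopez-Pamies and Mora in \cite{CFLM}, the work closest to the present one. Our purpose is to give simpler proofs of their two theorems, \cite[Theorems 3.1 and 4.1]{CFLM}. The statements are theirs, and none of their intermediate results is used. Their application to elastic enhancement is not revisited.

The first result, Theorem~\ref{thm.lin}, is a linearization by $\Gamma$-convergence in the tradition of \cite{DMNP}, with a vanishing second gradient term as in \cite{ADMLP}. The proof in \cite{CFLM} combines the isoperimetric inequality, the rigidity estimate of \cite{FJM}, and a second order expansion of cofactors, from which the tangential displacement is eliminated through a chain of identities of surface calculus. We use none of these. Instead, we subtract from the energy of the drop a multiple of the solid angle subtended by the deformed interface, which is a constant. The remaining integrand is visibly quadratic in the radial displacement of the interface and its gradient (Lemma~\ref{lem.exp}). The linearization error is then small \emph{relative to the limit energy}, and Korn's inequality is enough to absorb it.

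Lemma~\ref{lem.exp} is a Lagrangian counterpart of Fuglede's expansion of the perimeter of nearly spherical sets \cite{Fug}. That a second gradient can stand in for rigidity under Dirichlet conditions is also seen in \cite{KM}, for other surface energies and with a second gradient that survives in the limit.

The second result, Theorem~\ref{thm.hom}, is the periodic homogenization of the linear model. In \cite{CFLM} the bulk and surface fields are unfolded, their two-scale limits are identified, and a density theorem is proved in the two-scale space. Here we observe that the action of the interface in a cell solution is that of a square integrable stress in the drop (Lemma~\ref{lem.stress}). This produces a periodic divergence free field on all of $\R^3$, and the surface terms disappear from the passage to the limit. Expanding a single square then gives the homogenized problem and both correctors at once.

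The passage to the limit itself is the classical one of Murat and Tartar \cite{MT}. Extending fields into holes goes back to \cite{CSJP}, and to \cite{OSY} in elasticity. Turning integrals over the boundaries of holes into volume integrals is a familiar device for Neumann problems; see \cite{CD}.

\medskip

We close with notation and with two classical facts. The ball of radius $a$ about the origin is $B_a$, the identity map is $\id$, and $\er$ is the outer unit normal to the sphere at hand. Tangential gradients are written $\nabla_\tau$, and $\bE u$ is the symmetric part of $\nabla u$. A dot denotes the Euclidean product of vectors or of matrices. For a symmetric bilinear form $\cB$ we write $\cB[u]:=\cB(u,u)$. A \emph{rigid displacement} is a map $x\mapsto c+Mx$ with $M$ skew-symmetric.

\emph{Korn's inequality} (see \cite[Chapter I]{OSY}). If $U$ is a bounded Lipschitz domain and $X$ is a closed subspace of $H^1(U;\R^3)$ containing no nonzero rigid displacement, then
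\begin{equation}\label{korn}
\|u\|_{H^1(U)}\le C\|\bE u\|_{L^2(U)}\quad\mbox{for all }u\in X.
\end{equation}
In particular, if $\Pi$ is the $L^2(U)$-orthogonal projection onto rigid displacements,
\begin{equation}\label{korn2}
\|u-\Pi u\|_{H^1(U)}\le C\|\bE u\|_{L^2(U)}\quad\mbox{for all }u\in H^1(U;\R^3).
\end{equation}

\emph{Gauss' solid angle formula.} At a point of $\Sa$, let $\p_1,\p_2$ be the derivatives along orthonormal tangent vectors $\tau_1,\tau_2$ with $\tau_1\times\tau_2=\er$. If $y\in C^1(\Sa;\R^3)$ and $|y-\id|<a$, then
\begin{equation}\label{gauss}
\int_\Sa\frac{y\cdot(\p_1y\times\p_2y)}{|y|^3}\dS=4\pi .
\end{equation}
Indeed, the integrand is the pull-back of the solid angle form, which is closed on $\R^3\setminus\{0\}$, and $y$ is homotopic to $\id$ within that set.

\section{The nonlinear model}

\subsection{Setting}
The body is a bounded Lipschitz domain $\Om\subset\R^3$, and the drop is a ball $B_a$ with $\ol B_a\subset\Om$. The stored energy $W:\mthree\to[0,+\infty]$ of the solid is frame indifferent, is of class $C^2$ near $SO(3)$, and satisfies
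\begin{equation}\label{W}
W(I)=0,\qquad W(F)\ge c\dist^2(F,SO(3))\quad\mbox{for some }c>0.
\end{equation}
The conditions imposed in \cite{CFLM} on $W(F)$ for small or negative $\det F$ are allowed, but play no role. Set $\Aa:=D^2W(I)$ and $Q(G):=\Aa G\cdot G$. As is well known, $Q$ depends only on the symmetric part of $G$, it is positive definite on $\msym$, and
\begin{equation}\label{taylor}
W(I+G)=\tfrac12Q(G)+o(|G|^2)\quad\mbox{as }G\to0.
\end{equation}

For a deformation $y$, the area vector of the interface and the volume of the drop are
$$
N:=(\cof\nabla y)\er=\p_1y\times\p_2y,\qquad
V(y):=\int_{B_a}\det\nabla y\,dx=\frac13\int_\Sa N\cdot y\dS .
$$
(In \cite{CFLM}, $V(y)$ is written $|y(B_a)|$.) With surface tension $\gamma$, bulk modulus $\lfl$ and initial pressure $p$, the drop has energy
$$
\sJ(y):=\gamma\int_\Sa|N|\dS-pV(y)+\frac{\lfl}{2|B_a|}\big(V(y)-|B_a|\big)^2 .
$$
Thus $\sJ$ is a continuous functional on $C^1(\Sa;\R^3)$, and it is bounded from below. Under a load $\e f$, with $f\in L^2(\Os;\R^3)$, the total energy is
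$$
\sE_\e(y):=\int_\Os W(\nabla y)\,dx+\sJ(y)-\e\int_\Os f\cdot y\,dx .
$$
Throughout the paper we assume, with \cite{CFLM}, that
\begin{equation}\label{hyp}
p=\frac{2\gamma}a,\qquad 0<\gamma<\frac32\lfl a .
\end{equation}
(The strict positivity of $\gamma$ is implicit there: for $\gamma=0$ no tangential gradient is controlled.) Note that $\sJ(\id)=\frac43\pi\gamma a^2$.

\subsection{The energy of the drop near the identity}
For fields $u,v$ whose normal components $\varphi=u\cdot\er$ and $\psi=v\cdot\er$ belong to $H^1(\Sa)$, set
$$
\cS(u,v):=\gamma\int_\Sa\Big(\nabla_\tau\varphi\cdot\nabla_\tau\psi-\frac2{a^2}\varphi\psi\Big)\dS
+\frac{\lfl}{|B_a|}\int_\Sa\varphi\dS\int_\Sa\psi\dS .
$$
By definition,
\begin{equation}\label{S1}
\gamma\|\nabla_\tau(u\cdot\er)\|^2_{L^2(\Sa)}\le\cS[u]+\frac{2\gamma}{a^2}\|u\|^2_{L^2(\Sa)} .
\end{equation}
Let $P^2_a$ be the $L^2(\Sa)$-projection onto the orthogonal complement of the affine functions. We check in Appendix~A that
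\begin{equation}\label{S2}
\cS[u]\ge\frac{2\gamma}3\|\nabla_\tau P^2_a(u\cdot\er)\|^2_{L^2(\Sa)},\qquad
\cS(u,\rho)=0\ \mbox{ if $\rho$ is rigid}.
\end{equation}

The next lemma identifies $\cS$ with the second variation of $\sJ$. What matters is that the integral in the error term contains no derivative of the tangential part of $v$.

\begin{lemma}\label{lem.exp}
There are $\delta_0,C>0$ such that, whenever $\delta:=\|v\|_{C^1(\Sa)}\le\delta_0$,
$$
\Big|\sJ(\id+v)-\sJ(\id)-\frac12\cS[v]\Big|\le C\delta\int_\Sa\big(|v|^2+|\nabla_\tau(v\cdot\er)|^2\big)\dS .
$$
\end{lemma}

\begin{proof}
Put $y:=\id+v$, $r:=|y|$, $h:=r-a$, $\theta:=y/r$ and $m:=N\cdot\theta$. Uniformly on $\Sa$ we have $\p_ky=\tau_k+O(\delta)$ and $\theta=\er+O(\delta)$, so that $r/a$, $|N|$ and $m$ are all $1+O(\delta)$. The definition of $V$ and formula \eqref{gauss} read
$$
V(y)=\frac13\int_\Sa rm\dS,\qquad 4\pi=\int_\Sa\frac m{r^2}\dS .
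$$
Since $|N|^2-m^2=|N\times\theta|^2$ and $2r^3-3ar^2+a^3=(2r+a)h^2$, we obtain the exact identities
\begin{align*}
\int_\Sa|N|\dS-\frac2aV(y)-\frac43\pi a^2
&=\int_\Sa\Big(|N|-m+\Big(1-\frac{2r}{3a}-\frac{a^2}{3r^2}\Big)m\Big)\dS\\
&=\int_\Sa\Big(\frac{|N\times\theta|^2}{|N|+m}-\frac{(2r+a)m}{3ar^2}\,h^2\Big)\dS
\end{align*}
and
$$
V(y)-|B_a|=\frac13\int_\Sa\Big(r-\frac{a^3}{r^2}\Big)m\dS=\int_\Sa\frac{(r^2+ar+a^2)m}{3r^2}\,h\dS .
$$
Now $\p_kh=\theta\cdot\p_ky$, hence
$$
N\times\theta=(\p_1y\times\p_2y)\times\theta=\p_1h\,\p_2y-\p_2h\,\p_1y
$$
and $|N\times\theta|^2=(1+O(\delta))|\nabla_\tau h|^2$. The coefficients of $|\nabla_\tau h|^2$, $h^2$ and $h$ in the two identities are therefore $1/2$, $-1/a^2$ and $1$, up to $O(\delta)$. As $p=2\gamma/a$, this says that
\begin{equation}\label{exph}
\Big|\sJ(y)-\sJ(\id)-\frac12\cS[h\er]\Big|\le C\delta\|h\|^2_{H^1(\Sa)} .
\end{equation}

It remains to replace $h$ by $\varphi:=v\cdot\er$. Expanding $(a+h)^2=|a\er+v|^2$ gives
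$$
h-\varphi=\frac{|v|^2-h^2}{2a}.
$$
Since $|h|\le|v|$ and $|\nabla_\tau h|\le C\delta$, it follows that $\|h-\varphi\|_{H^1(\Sa)}\le C\delta\|v\|_{L^2(\Sa)}$. We conclude from \eqref{exph}, because
$|\cS[h\er]-\cS[v]|\le C\|h-\varphi\|_{H^1(\Sa)}\|h+\varphi\|_{H^1(\Sa)}$.
\end{proof}

\section{Linearization of the regularized energy}

The body is clamped on a nonempty, relatively open set $\Gamma\subset\p\Om$ such that $\ol\Gamma\setminus\Gamma$ has zero $2$-capacity. A subscript $\Gamma$ on a Sobolev space indicates zero trace on $\Gamma$. As in \cite{CFLM}, the capacity condition only serves to guarantee that
\begin{equation}\label{dense}
\cD:=\{v\in C^\infty(\ol\Om;\R^3):\ v=0\mbox{ on }\Gamma\}\quad\mbox{is dense in }H^1_\Gamma(\Om;\R^3);
\end{equation}
see \cite[Lemmas A.1 and A.2]{ADMLP}. Since $\Gamma$ is not contained in a line, an affine map that vanishes on $\Gamma$ vanishes on a plane. In particular \eqref{korn} applies to fields vanishing on $\Gamma$.

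Fix $q>3$ and numbers $\eta_\e\to0$ with $\eta_\e\ge\e^{q/3}$. A field $u$ is \emph{admissible} if it belongs to $C^2_{loc}(\Om;\R^3)\cap W^{2,q}_\Gamma(\Om;\R^3)$, and we then set
$$
\cF_\e(u):=\frac{\sE_\e(\id+\e u)-\sE_\e(\id)}{\e^2}+\eta_\e\int_\Os|\nabla^2u|^q\,dx .
$$
The limit problem is posed in the Hilbert space
\begin{gather*}
\cA:=\{u\in H^1_\Gamma(\Os;\R^3):\ u\cdot\er\in H^1(\Sa)\},\\
\|u\|_\cA^2:=\|u\|^2_{H^1(\Os)}+\|\nabla_\tau(u\cdot\er)\|^2_{L^2(\Sa)},
\end{gather*}
and its energy is
$$
\cF(u):=\cQ(u)-\int_\Os f\cdot u\,dx,\qquad \cQ(u):=\frac12\int_\Os Q(\bE u)\,dx+\frac12\cS[u].
$$
Both $\cF_\e$ and $\cF$ depend only on the values of $u$ in $\Os$. We extend them by $+\infty$ to the rest of $L^2(\Os;\R^3)$.

\begin{theorem}[{\cite[Theorem 3.1]{CFLM}}]\label{thm.lin}
Under assumption \eqref{hyp}, any sequence of admissible fields $u^\e$ with $\e\to0$ and $\cF_\e(u^\e)\le C$ has a subsequence such that, for some $u\in\cA$,
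$$
u^\e\wto u\ \mbox{ in }H^1(\Os;\R^3),\qquad u^\e\cdot\er\wto u\cdot\er\ \mbox{ in }H^1(\Sa).
$$
Moreover, $\cF_\e$ $\Gamma$-converges to $\cF$ for the strong topology of $L^2(\Os;\R^3)$.
\end{theorem}

\begin{proof}
By \eqref{S2} and \eqref{korn}, $\cQ(u)$ controls $\|u\|^2_{H^1(\Os)}$. Then \eqref{S1} and the trace inequality give
\begin{equation}\label{coer}
c\|u\|_\cA^2\le\cQ(u)\le C\|u\|^2_\cA\quad\mbox{for all }u\in\cA.
\end{equation}
Thus the errors in \eqref{taylor} and in Lemma~\ref{lem.exp} are small relative to $\cQ$. Precisely, \emph{if the fields $u^\e$ are admissible and $\e u^\e\to0$ in $C^1(\ol\Om\setminus B_a;\R^3)$, then}
\begin{equation}\label{key}
\cF_\e(u^\e)=(1+o(1))\,\cQ(u^\e)-\int_\Os f\cdot u^\e\,dx+\eta_\e\int_\Os|\nabla^2u^\e|^q\,dx .
\end{equation}
Each of the three steps below is an application of this formula.

\medskip
\noindent{\sf Step 1: Compactness.}
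Let $\cF_\e(u^\e)\le C$. We claim that $v^\e:=\e u^\e$ tends to $0$ in $C^1(\ol\Om\setminus B_a;\R^3)$. Multiplying the energy bound by $\e^2$, we get
\begin{multline}\label{bound}
\int_\Os W(I+\nabla v^\e)\,dx+\sJ(\id+v^\e)-\sJ(\id)+\eta_\e\e^{2-q}\int_\Os|\nabla^2v^\e|^q\,dx\\
\le C\e^2+\e\int_\Os f\cdot v^\e\,dx ,
\end{multline}
where $\eta_\e\e^{2-q}\ge\e^{2-2q/3}\to+\infty$. Since $\sJ$ is bounded from below, \eqref{W} and Poincar\'e's inequality show that $(v^\e)$ is bounded in $H^1(\Os;\R^3)$. Hence the right-hand side of \eqref{bound} tends to $0$, and $\nabla^2v^\e\to0$ in $L^q(\Os)$. As $q>3$, the sequence $(v^\e)$ is relatively compact in $C^1(\ol\Om\setminus B_a;\R^3)$. Each cluster point is an affine map $v$ vanishing on $\Gamma$, so its gradient $G$ vanishes on a plane.

Because $G$ has rank at most one, $\cof(I+tG)$ and $V(\id+tv)=|B_a|\det(I+tG)$ are affine in $t$. Therefore $t\mapsto\sJ(\id+tv)$ is convex. Its derivative at $t=0$ vanishes by Lemma~\ref{lem.exp}, so that $\sJ(\id+v)\ge\sJ(\id)$. Passing to the limit in \eqref{bound} with the help of \eqref{W}, we find that $I+G\in SO(3)$. A rotation that fixes a plane pointwise is the identity. Thus $G=0$, hence $v=0$, and the claim is proved.

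We may now use \eqref{key}. With \eqref{coer} it yields $\|u^\e\|_\cA^2\le C(1+\|u^\e\|_\cA)$ for small $\e$. So a subsequence converges weakly in $\cA$, which is the first assertion.

\medskip
\noindent{\sf Step 2: Lower bound.}
Let $u^\e\to u$ in $L^2(\Os;\R^3)$. To prove that $\liminf_\e\cF_\e(u^\e)\ge\cF(u)$, we may assume that the liminf is a finite limit. By Step~1, $u^\e\wto u$ in $\cA$ and \eqref{key} holds. We drop the last term of \eqref{key} and use the weak lower semicontinuity of $\cQ$, which follows from \eqref{coer}.

\medskip
\noindent{\sf Step 3: Upper bound.}
If $u\in\cD$, then $\cF_\e(u)\to\cF(u)$ by \eqref{key}. Since $\cF$ is continuous on $\cA$, a diagonal argument finishes the proof once $\cD$ is known to be dense in $\cA$.

Let $u\in\cA$ and let $\varphi$ be the trace of $u\cdot\er$ on $\Sa$. By \eqref{dense}, applied to an extension of $u$, there are $v_n\in\cD$ with $v_n\to u$ in $H^1(\Os;\R^3)$. Choose also $\varphi_n\in C^\infty(\Sa)$ with $\varphi_n\to\varphi$ in $H^1(\Sa)$. Extend $\varphi$, $\varphi_n$ and $\er$ to $\R^3\setminus\{0\}$ as constants along rays, and fix $\zeta\in C^\infty_c(\Om\setminus\{0\})$ equal to $1$ on $\Sa$. Then $\zeta\varphi_n\to\zeta\varphi$ in $H^1(\Om)$. The function $\zeta(u\cdot\er-\varphi)$ belongs to $H^1_0(\Os)$, so it is the $H^1$-limit of functions $z_n\in C^\infty_c(\Os)$. The fields
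$$
u_n:=v_n+\big(z_n+\zeta(\varphi_n-v_n\cdot\er)\big)\er\in\cD
$$
converge to $u$ in $H^1(\Os;\R^3)$ and satisfy $u_n\cdot\er=\varphi_n$ on $\Sa$. Hence $u_n\to u$ in $\cA$.
\end{proof}

\begin{remark}
The compactness argument of \cite{CFLM} starts from the global inequality $\sJ\ge\sJ(\id)$, drawn from Lemma~2.3 there. That inequality fails when $\gamma>\frac12\lfl a$, because
$$
\lim_{t\searrow0}\sJ(t\,\id)=\tfrac23\pi\lfl a^3<\tfrac43\pi\gamma a^2=\sJ(\id).
$$
Step~1 needs it only in rank-one directions, and so covers the whole range \eqref{hyp}.
\hfill\P
\end{remark}

\begin{remark}
We have only used that $\eta_\e\to0$ and $\eta_\e\e^{2-q}\to+\infty$. By contrast, the cubic remainder in \cite{CFLM} contributes $O(\e\eta_\e^{-3/q})$ to $\cF_\e$, a bound that does not tend to $0$ for the borderline choice $\eta_\e=\e^{q/3}$.
\hfill\P
\end{remark}

\section{Homogenization of the linear model}

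\subsection{Setting and statement}
From now on $\e$ is the period of the microstructure, $f\in L^2(\Om;\R^3)$ and $a<1/2$. Set $Y:=(-1/2,1/2)^3$ and $Y^*:=Y\setminus\ol B_a$. For $i\in\Z^3$ let $Y^i_\e:=\e(i+Y)$ and $\Bie:=\e(i+B_a)$. Drops are placed in the cells indexed by
$$
I_\e:=\{i\in\Z^3:\ Y^i_\e\subset\Om,\ \dist(Y^i_\e,\p\Om)\ge\e\},
$$
and we write $\Oe:=\Om\setminus\bigcup_{i\in I_\e}\ol\Bie$ and $\Ot:=\bigcup_{i\in I_\e}\ol{Y^i_\e}$. The set $\Ot$ contains all points of $\Om$ at distance more than $3\e$ from $\p\Om$.

Each drop has surface tension $\e\gamma$. On the space
$$
\cA^\e:=\{v\in H^1_\Gamma(\Oe;\R^3):\ v\cdot\er\in H^1(\p\Bie)\mbox{ for all }i\in I_\e\}
$$
the linearized energy is therefore
\begin{multline*}
\cF^\e(v):=\int_\Oe\Big(\frac12Q(\bE v)-f\cdot v\Big)dx
+\sum_{i\in I_\e}\frac{\lfl}{2\e^3|B_a|}\Big(\int_{\p\Bie}v\cdot\er\dS\Big)^2\\
+\sum_{i\in I_\e}\int_{\p\Bie}\Big(\frac{\e\gamma}2|\nabla_\tau(v\cdot\er)|^2-\frac\gamma{\e a^2}(v\cdot\er)^2\Big)\dS .
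\end{multline*}
We gather the bulk and surface terms of a cell into one bilinear form,
$$
\cB(w,z):=\int_{Y^*}\Aa\bE w\cdot\bE z\,dy+\cS(w,z),
$$
which is continuous on the Hilbert space $\sZ:=\{z\in H^1(Y^*;\R^3):z\cdot\er\in H^1(\Sa)\}$. By \eqref{S2}, $\cB$ vanishes when one of its arguments is rigid, and
\begin{equation}\label{Bpos}
\cB[z]\ge c\|\bE z\|^2_{L^2(Y^*)}+c\|\nabla_\tau P^2_a(z\cdot\er)\|^2_{L^2(\Sa)} .
\end{equation}
With $T_iv(y):=\e^{-1}v(\e i+\e y)$, a change of variables gives
\begin{equation}\label{cells}
\cF^\e(v)=\frac{\e^3}2\sum_{i\in I_\e}\cB[T_iv]+\frac12\int_{\Om\setminus\Ot}Q(\bE v)\,dx-\int_\Oe f\cdot v\,dx .
\end{equation}
For fixed $\e$, the argument for \eqref{coer} shows that the quadratic part of $\cF^\e$ is coercive on $\cA^\e$. So $\cF^\e$ has a unique minimizer $u^\e$, which is the unique weak solution of its Euler--Lagrange system \cite[(4.1)]{CFLM}.

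Let $\sX$ be the subspace of $Y$-periodic fields in $\sZ$. Periodic rigid displacements are constant, so the same argument shows that $\cB$ is coercive on the elements of $\sX$ with zero mean. Hence, for $F\in\msym$, the cell problem
\begin{equation}\label{cellpb}
\min\big\{\tfrac12\cB[Fy+\psi]:\ \psi\in\sX\big\}
\end{equation}
has a unique solution $\lambda_F$ with zero mean. It is linear in $F$, and $w_F(y):=Fy+\lambda_F(y)$ satisfies
\begin{equation}\label{celleq}
\cB(w_F,\psi)=0\quad\mbox{for all }\psi\in\sX .
\end{equation}
The homogenized tensor is defined on $\msym$ by
\begin{equation}\label{Ahom}
\Aah F\cdot G:=\cB(w_F,w_G)=\cB(w_F,Gy).
\end{equation}
It is symmetric and positive definite. Indeed, if $\cB[w_F]=0$, then $w_F$ is rigid. In that case $\lambda_F$ is affine and periodic, hence constant, and $F=0$. Consequently
$$
\cF_{\rm hom}(v):=\frac12\int_\Om\Aah\bE v\cdot\bE v\,dx-(1-|B_a|)\int_\Om f\cdot v\,dx
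$$
has a unique minimizer in $H^1_\Gamma(\Om;\R^3)$, namely the weak solution of
\begin{equation}\label{hompb}
\begin{cases}
-\dive(\Aah\bE u)=(1-|B_a|)f\quad\mbox{in }\Om,\\[1mm]
u=0\ \mbox{ on }\Gamma,\qquad(\Aah\bE u)\nu=0\ \mbox{ on }\p\Om\setminus\ol\Gamma,
\end{cases}
\end{equation}
where $\nu$ is the outer normal to $\Om$.

\begin{theorem}[{\cite[Theorem 4.1]{CFLM}}]\label{thm.hom}
The minimizers $u^\e$ have extensions $R^\e u^\e$ that converge weakly in $H^1(\Om;\R^3)$ to the solution $u$ of \eqref{hompb}. Moreover, if $F^i_\e$ is the mean of $\bE u$ over $Y^i_\e$, then
\begin{equation}\label{cor1}
\sum_{i\in I_\e}\int_{Y^i_\e\setminus\ol\Bie}\big|\bE u^\e(x)-\bE u(x)-(\bE\lambda_{F^i_\e})(x/\e)\big|^2dx\longrightarrow0
\end{equation}
and, with $P^2_{i,\e a}$ the analogue of $P^2_a$ on $\p\Bie$,
\begin{equation}\label{cor2}
\e\sum_{i\in I_\e}\int_{\p\Bie}\Big|\nabla_\tau P^2_{i,\e a}(u^\e\cdot\er)(x)-\big(\nabla_\tau P^2_a(w_{F^i_\e}\cdot\er)\big)\Big(\frac x\e-i\Big)\Big|^2\dS\longrightarrow0 .
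\end{equation}
\end{theorem}

\begin{remark}
By \eqref{spectral}, the functional in \eqref{cellpb} is the one called $\cF_{per}(F,\psi)$ in \cite{CFLM}. The correctors take the form given there if one expands $\lambda_F$ in the entries of $F$ and notes that $My\cdot\er=0$ on $\Sa$ for skew-symmetric $M$. Convergence \eqref{cor1} is stated in \cite{CFLM} on relatively compact subsets of $\Om$ only; here it holds over all cells.
\hfill\P
\end{remark}

\subsection{Replacing the interface by a stress}
The form $\cS$ is not continuous for the $H^1$ norm in the bulk. It becomes so in its second argument when the first one is a cell solution.

\begin{lemma}\label{lem.stress}
There are fields $\Sigma_F\in L^2(Y;\msym)$, linear in $F\in\msym$, such that
\begin{equation}\label{stress}
\cB(w_F,z)=\int_Y\Sigma_F\cdot\bE z\,dy
\end{equation}
for all $z\in H^1(Y;\R^3)$ with $z\cdot\er\in H^1(\Sa)$. The mean of $\Sigma_F$ is $\Aah F$, and its periodic extension is divergence free in $\R^3$.
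\end{lemma}

\begin{proof}
Given such a $z$, apply \eqref{korn2} in $B_a$ and extend $z-\Pi z$ from $B_a$ to a field $\psi\in H^1_0(Y;\R^3)$ with $\|\psi\|_{H^1(Y)}\le C\|\bE z\|_{L^2(B_a)}$. The restriction of $\psi$ to $Y^*$ lies in $\sX$. By \eqref{S2} and \eqref{celleq},
$$
|\cS(w_F,z)|=|\cS(w_F,\psi)|=\Big|\int_{Y^*}\Aa\bE w_F\cdot\bE\psi\,dy\Big|\le C|F|\,\|\bE z\|_{L^2(B_a)} .
$$
Thus $\bE z|_{B_a}\mapsto\cS(w_F,z)$ is a well defined bounded linear functional on a subspace of $L^2(B_a;\msym)$. Let $\sigma_F$ be its Riesz representative in the closure of that subspace. Then \eqref{stress} holds with $\Sigma_F:=\Aa\bE w_F$ in $Y^*$ and $\Sigma_F:=\sigma_F$ in $B_a$.

The choice $z=Gy$ gives the mean, by \eqref{Ahom}. If $\phi\in C^\infty_c(\R^3;\R^3)$, then $z:=\sum_{i\in\Z^3}\phi(\cdot+i)$ is periodic, so that $\int_{\R^3}\Sigma_F\cdot\bE\phi\,dy=\cB(w_F,z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hom}]
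The argument has three steps.

\medskip
\noindent{\sf Step 1: Compactness.}
We recall the standard extension of \cite{OSY}. Take a bounded linear extension operator $R_0:H^1(Y^*;\R^3)\to H^1(Y;\R^3)$ and put $Rz:=\Pi z+R_0(z-\Pi z)$. By \eqref{korn2} in $Y^*$, we have $\|\bE Rz\|_{L^2(Y)}\le C\|\bE z\|_{L^2(Y^*)}$. Extend $u^\e$ to $U^\e=R^\e u^\e\in H^1_\Gamma(\Om;\R^3)$ by requiring that $T_iU^\e=RT_iu^\e$ for $i\in I_\e$. Korn's inequality in $\Om$, together with \eqref{Bpos}, \eqref{cells} and $\cF^\e(u^\e)\le\cF^\e(0)=0$, gives
$$
\|U^\e\|^2_{H^1(\Om)}\le C\|\bE u^\e\|^2_{L^2(\Oe)}\le C\|f\|_{L^2(\Om)}\|U^\e\|_{L^2(\Om)} .
$$
Along a subsequence, $U^\e$ therefore converges weakly in $H^1$ and strongly in $L^2$ to some $u\in H^1_\Gamma(\Om;\R^3)$, still to be identified.

The characteristic function of $\Oe$ converges weakly$^*$ in $L^\infty(\Om)$ to $1-|B_a|$. Hence
\begin{equation}\label{load}
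\int_\Oe f\cdot v^\e\,dx\to(1-|B_a|)\int_\Om f\cdot v\,dx
\end{equation}
whenever $v\in L^2(\Om;\R^3)$ and $\|v^\e-v\|_{L^2(\Oe)}\to0$.

\medskip
\noindent{\sf Step 2: Upper bound.}
For $v\in\cD$ and $G\in C^\infty_c(\Om;\msym)$, let
$$
v^\e(x):=v(x)+\e\lambda_{G(x)}(x/\e).
$$
The last term is a finite sum of fixed periodic fields multiplied by smooth scalar functions, and $\|gz\|_\sZ\le C\|g\|_{C^1(\ol Y)}\|z\|_\sZ$ for scalar $g$. So, for small $\e$, the field $v^\e$ belongs to $\cA^\e$ and equals $v$ outside $\Ot$. Taylor expansion of $v$ and $G$ gives
$$
T_iv^\e(y)=\e^{-1}v(\e i)+\nabla v(\e i)y+\lambda_{G(\e i)}(y)+O(\e)\quad\mbox{in }\sZ,
$$
uniformly in $i\in I_\e$. Since $\cB$ ignores rigid displacements,
$$
\cB[T_iv^\e]=\cB[\bE v(\e i)y+\lambda_{G(\e i)}]+O(\e).
$$
The sum in \eqref{cells} is thus a Riemann sum, up to $O(\e)$. By minimality and \eqref{load},
$$
\limsup_\e\cF^\e(u^\e)\le\lim_\e\cF^\e(v^\e)=\frac12\int_\Om\cB[\bE v(x)y+\lambda_{G(x)}]\,dx-(1-|B_a|)\int_\Om f\cdot v\,dx .
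$$
The first integrand is a fixed quadratic form in the pair of matrices $(\bE v(x),G(x))$. We may therefore let $G\to\bE v$ in $L^2$, and the right-hand side tends to $\cF_{\rm hom}(v)$. In view of \eqref{dense},
\begin{equation}\label{upper}
\limsup_\e\cF^\e(u^\e)\le\min\cF_{\rm hom}.
\end{equation}

\medskip
\noindent{\sf Step 3: Lower bound and correctors.}
For a function $G$ on $\Om$, let $M_\e G$ equal the mean of $G$ over $Y^i_\e$ on each cell with $i\in I_\e$, and $0$ elsewhere. The operators $M_\e$ are contractions of $L^2(\Om)$ and converge strongly to the identity. We claim that, for every $G\in L^2(\Om;\msym)$,
\begin{equation}\label{divcurl}
L_\e(G):=\int_\Om\Sigma_{M_\e G(x)}(x/\e)\cdot\bE U^\e\,dx\longrightarrow\int_\Om\Aah G\cdot\bE u\,dx .
\end{equation}
Since $M_\e G$ is constant on cells, the first factor has $L^2$ norm at most $C\|M_\e G\|_{L^2(\Om)}$. So $|L_\e(G)|\le C\|G\|_{L^2(\Om)}$, and by linearity and density we may take $G=gF$, with $g\in C^\infty_c(\Om)$ and $F$ constant. Then $M_\e g\to g$ uniformly. By Lemma~\ref{lem.stress}, $\Sigma_F(\cdot/\e)$ is divergence free and converges weakly in $L^2$ to $\Aah F$. Testing it against $gU^\e\in H^1_0(\Om;\R^3)$, we get
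\begin{align*}
L_\e(gF)&=\int_\Om g\,\Sigma_F(x/\e)\cdot\bE U^\e\,dx+o(1)=-\int_\Om\Sigma_F(x/\e)\nabla g\cdot U^\e\,dx+o(1)\\
&\longrightarrow-\int_\Om(\Aah F)\nabla g\cdot u\,dx=\int_\Om g\,\Aah F\cdot\bE u\,dx ,
\end{align*}
which proves \eqref{divcurl}.

Now let $F^i_\e$ be the mean of $\bE u$ over $Y^i_\e$, and expand the nonnegative quantity
$$
D_\e:=\e^3\sum_{i\in I_\e}\cB[T_iu^\e-w_{F^i_\e}].
$$
By \eqref{stress} with $z=T_iU^\e$, then \eqref{Ahom} and \eqref{divcurl},
\begin{align*}
D_\e&=\e^3\sum_{i\in I_\e}\cB[T_iu^\e]-2L_\e(\bE u)+\int_\Om\Aah M_\e\bE u\cdot M_\e\bE u\,dx\\
&=\e^3\sum_{i\in I_\e}\cB[T_iu^\e]-\int_\Om\Aah\bE u\cdot\bE u\,dx+o(1).
\end{align*}
Inserting this in \eqref{cells} and using \eqref{load}, we arrive at
$$
\cF^\e(u^\e)\ge\cF_{\rm hom}(u)+\tfrac12D_\e+o(1).
$$
Comparison with \eqref{upper} shows that $u$ minimizes $\cF_{\rm hom}$ and that $D_\e\to0$. As the minimizer is unique, no subsequence was needed.

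Finally, apply \eqref{Bpos} to each term of $D_\e$ and return to the variable $x$. The surface terms give \eqref{cor2}. The bulk terms give \eqref{cor1} with $M_\e\bE u$ in place of $\bE u$, and the difference of these two fields tends to $0$ in $L^2(\Om;\msym)$.
\end{proof}

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove \eqref{S2} by the same spectral computation as in \cite{Fug,CFLM}. Expand $\varphi:=u\cdot\er\in H^1(\Sa)$ in spherical harmonics, $\varphi=\sum_{\ell\ge0}\varphi_\ell$ (see \cite{EF}). The terms are orthogonal in $L^2(\Sa)$ and in $H^1(\Sa)$, and
$$
\|\nabla_\tau\varphi_\ell\|^2_{L^2(\Sa)}=\frac{\ell(\ell+1)}{a^2}\|\varphi_\ell\|^2_{L^2(\Sa)} .
$$
Here $\varphi_0$ is the mean of $\varphi$, the harmonics of degree one are the linear functions, and $P^2_a\varphi=\sum_{\ell\ge2}\varphi_\ell$. The degree one term drops out of $\cS[u]$, and we are left with
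\begin{equation}\label{spectral}
\cS[u]=\gamma\int_\Sa\Big(|\nabla_\tau P^2_a\varphi|^2-\frac2{a^2}|P^2_a\varphi|^2\Big)\dS
+\frac1{|B_a|}\Big(\lfl-\frac{2\gamma}{3a}\Big)\Big(\int_\Sa\varphi\dS\Big)^2 .
\end{equation}
The last term is nonnegative by \eqref{hyp}, and $\ell(\ell+1)\ge6$ for $\ell\ge2$. This gives the inequality in \eqref{S2}. If $\rho(x)=c+Mx$ is rigid, then $\rho\cdot\er=c\cdot x/a$ is linear on $\Sa$, so $\cS[\rho]=0$. Since $\cS$ is nonnegative, the Cauchy--Schwarz inequality yields $\cS(u,\rho)=0$.

\end{document}
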